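\documentclass[aps,reprint,pra]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Ultimate capacity of the intra-band entanglement-assisted cavity
electro-optic quantum transducer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A microwave-optical transducer of low efficiency can still carry quantum
information if its second input port is fed with a suitable probe. Capacity
lower bounds are known for probes prepared by intra-band two-mode squeezing
[Opt. Quantum 2, 475 (2024); arXiv:2503.20305] and for several non-Gaussian
probes, but the best rate at a given probe energy has remained unknown. In this
paper, we prove an upper bound that covers all probes, encodings and receivers,
including adaptive ones. For a transducer with efficiency $\eta$, no intrinsic
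loss and $N$ probe photons per use, it gives the exact two-way-assisted capacity
for every $N$. It also gives the exact quantum capacity without classical
communication, $\log_2[\eta/(1-\eta)]+g(N)$, for $N\ge(1-\eta)/\eta$, where $g$
is the thermal entropy. Two-mode squeezed vacuum is then an optimal probe,
provided that the ancilla is decoded together with the signal. At large
squeezing this gains $0.89$ qubits per use over the best reported setting of the
squeezer-antisqueezer design. We also bound the capacity from both sides in the
presence of intrinsic loss, and show that the optimal broadband rate of a
lossless cavity grows as the fifth root of the probe photon flux.
\end{abstract}

\maketitle

\section{Introduction}

Superconducting processors work with microwave photons, whereas long-distance
links use optical ones. A network that contains both needs a quantum transducer
between the two bands \cite{Lauk,Han}. A direct transducer, such as a cavity
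electro-optic (EO) system \cite{Tsang}, acts as a beam splitter between the
signal and a probe mode in the target band. If the probe is left in vacuum, the
result is at best a pure-loss (PL) channel of efficiency $\eta$. Its quantum
capacity is $\max\{0,\log_2[\eta/(1-\eta)]\}$ \cite{HW,WPG}, which vanishes for
$\eta\le1/2$. Two-way classical communication raises it to $-\log_2(1-\eta)$
\cite{RCI,PLOB}.

Several ways around this limit are known. Some alter the interaction or measure
the reflected signal, as in teleportation-based conversion \cite{Wu},
intracavity squeezing \cite{Zhong} and feedforward control \cite{Zhang}. Others
keep the device and change only the probe, which is an instance of passive
environment assistance \cite{KMWY}. Fock, cat and Gottesman-Kitaev-Preskill
(GKP) probes all give positive rates below $\eta=1/2$ \cite{Lami,WangJiang,Voss}.
Optimizing over probes is difficult, because a beam splitter is neither
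degradable for all probe states nor antidegradable for all of them. The known
general results are regularized formulas \cite{OMW} and upper bounds that depend
on the signal energy \cite{Lim}. Recently, exact capacities were found for
low-noise Gaussian channels \cite{Pir26,Mele} and for energy-constrained PL
channels with two-way assistance \cite{PirEC,Falco}. In these results, however,
the environment is a fixed Gaussian state.

In Ref.~\cite{Shi}, Shi and Zhuang entangled the probe with an ancilla of the
same band by a two-mode squeezer of gain $G$. They applied an antisqueezer of
gain $G'$ after the conversion and discarded the ancilla, which yields a PL
channel of higher efficiency. Hou \textit{et al.} \cite{Hou} varied $G'$, found
generalized loss (GL), generalized amplification (GA) and random displacement
(RDP) channels, and evaluated a capacity lower bound $Q_{\mathrm{LB}}$ for each.
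In this paper, we ask for the best rate over \emph{all} schemes with the same
probe energy. Our main result is a converse that holds for non-Gaussian probes,
for probes entangled across uses, and for adaptive protocols with classical
communication. Without intrinsic loss it fixes the two-way capacity at every
probe energy, and the quantum capacity whenever $G\ge1/\eta$. With intrinsic
loss it fixes both up to an explicit gap. Finally, we optimize the probe over
frequency under the non-resonant condition.

\section{Cavity Electro-Optic System with an Arbitrary Probe}
\label{sec:model}

Consider an EO system with pump-enhanced coupling $g_{\mathrm{eo}}$, microwave
and optical linewidths $\kappa_m$ and $\kappa_a$, and coupling ratios $\zeta_m$
and $\zeta_a$. At detuning $\omega$, and with phases absorbed into the modes,
the microwave output $B$ is \cite{Tsang,Shi,Hou}
\begin{equation}
\varepsilon_B=\sqrt{\eta}\,\varepsilon_S+\sqrt{\kappa_P}\,\varepsilon_P
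+\sqrt{\kappa_E}\,\varepsilon_E .
\label{io}
\end{equation}
Here $S$ is the optical signal, $P$ is the microwave probe, $E$ is the intrinsic
loss port, $\eta+\kappa_P+\kappa_E=1$, and
\begin{equation}
\eta(\omega)=\frac{g_{\mathrm{eo}}^2\kappa_m\kappa_a\zeta_m\zeta_a}
{\left|(\frac{\kappa_m}{2}-i\omega)(\frac{\kappa_a}{2}-i\omega)
+g_{\mathrm{eo}}^2\right|^2}.
\label{spectrum}
\end{equation}
As in Refs.~\cite{Shi,Hou}, all outputs other than $B$ are lost. We fix $\omega$
until Sec.~\ref{sec:band}, assume $\eta,\kappa_P>0$, and take $E$ in vacuum. A
thermal $E$ only adds a random displacement to $B$, so our upper bounds hold at
any temperature.

It is convenient to define
\begin{equation}
r=\sqrt\eta,\quad t=\sqrt{1-\eta},\quad
\theta=\frac{\kappa_P}{1-\eta},\quad N_0=\frac{1-\eta}{\eta}.
\end{equation}
The lossless case $\kappa_E=0$ is $\theta=1$. We write $\hat n$ for a number
operator, $D(z)$ for a displacement, $|z\rangle$ for a coherent state, and
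$|z)=e^{|z|^2/2}|z\rangle$, so that $(z'|z)=e^{z'^*z}$. Let
\begin{align}
L_{a,c}\,|p)_P&=|ap)_{P'}\,|cp)_{E'},\\
U\,|s)_S|p)_{P'}&=|rs+tp)_B\,|ts-rp)_F .
\end{align}
Then $U$ is a beam splitter, and Eq.~(\ref{io}) is the two-input channel
\begin{equation}
\mathcal T(\rho_{SP})=\Tr_{FE'}[V\rho_{SP}V^\dagger],\quad
V=UL_{\sqrt\theta,\sqrt{1-\theta}} .
\end{equation}
Indeed, both descriptions send $|s\rangle|p\rangle$ to
$|\sqrt\eta\,s+\sqrt{\kappa_P}\,p\rangle$, and a channel is determined by its
action on coherent states.

A general protocol uses $\mathcal T$ a number $n$ of times. The sender supplies
$S$, while the receiver supplies $P$ and collects $B$. Both have arbitrary
quantum memories, and they initially share no entanglement. If $N_j$ is the mean
photon number of the $j$th probe, we require
\begin{equation}
\sum_{j=1}^nN_j\le nN .
\label{budget}
\end{equation}
The signal energy is unconstrained, as it is in $Q_{\mathrm{LB}}$. We denote by
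$Q(N)$ the largest number of qubits per use that can be sent with vanishing
error. We denote by $Q_2(N)$ the same quantity when local operations and two-way
classical communication (LOCC) are allowed before, between and after the uses.
By teleportation, $Q_2$ is also the best rate of generating maximally entangled
qubit pairs. Clearly $Q\le Q_2$, and both are concave in $N$ by time sharing.

\section{Full Output of the Entanglement-Assisted Transducer}
\label{sec:ach}

We first keep the probe of Refs.~\cite{Shi,Hou}. It forms a two-mode squeezed
vacuum with an ancilla $A$, and $N=G-1$. The receiver now retains both $B$ and
$A$, or equivalently both outputs of the antisqueezer. Define
\begin{equation}
k=(1-\theta)N,\qquad \nu=\frac{N-k}{k+1},
\end{equation}
and $g(x)=(x+1)\log_2(x+1)-x\log_2x$.

The coherent information $H(BA)-H(FE')$, where $H$ is the von Neumann entropy,
is an achievable rate \cite{WildeQi}. Take a thermal signal with $n_S$ photons.
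The occupations of $A$ and $E'$ are $N$ and $k$, and those of $B$ and $F$ are
$\eta n_S+O(1)$ and $(1-\eta)n_S+O(1)$. The $B$-$A$ and $F$-$E'$ covariances do
not depend on $n_S$. As $n_S\to\infty$, the normal-mode occupations of each pair
therefore approach the local ones, and
\begin{align}
H(BA)&=\log_2(e\eta n_S)+g(N)+o(1),\notag\\
H(FE')&=\log_2[e(1-\eta)n_S]+g(k)+o(1).
\end{align}
Joint decoding thus achieves
\begin{equation}
Q(N)\ge Q_J(N)\equiv\log_2\frac{\eta}{1-\eta}+g(N)-g(k).
\label{QJ}
\end{equation}
For $\kappa_E=0$, the map $S\to BA$ is the extended attenuator of Rosati, Mari
and Giovannetti \cite{RMG}. They derived this expression, with $k=0$, as an
upper bound for the thermal attenuator. The new point will be that no other
probe does better.

The GL, GA and RDP channels all arise by processing $BA$, and $Q_{\mathrm{LB}}$
is the positive part of the same limit of their coherent information \cite{HW}.
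Data processing gives $Q_{\mathrm{LB}}\le\max\{0,Q_J\}$ for every $G'$. In
particular, the PL channel of Ref.~\cite{Shi} has efficiency
\begin{equation}
\eta_{\mathrm{EA}}=\frac{\eta G}{G(1-\kappa_P)+\kappa_P},\qquad
\frac{\eta_{\mathrm{EA}}}{1-\eta_{\mathrm{EA}}}=\frac{\nu+1}{N_0},
\label{etaEA}
\end{equation}
and Eq.~(\ref{QJ}) can be written as
\begin{equation}
Q_J=\log_2\frac{\nu+1}{N_0}+N\log_2\frac{N+1}{N}-k\log_2\frac{k+1}{k}.
\label{QJ2}
\end{equation}
The first term is the PL rate. The remainder is positive for $N>0$, because
$x\log_2(1+1/x)$ is increasing and $k<N$.

For $\eta_{\mathrm{EA}}\ge1/2$, $Q_J$ is exactly the capacity of $S\to BA$. The
second antisqueezer output, together with $F$ and $E'$, is complementary to the
PL channel. It is thus a PL channel of efficiency $1-\eta_{\mathrm{EA}}$
followed by a Gaussian isometry, and can be produced from the PL output. Hence
$S\to BA$ is degradable by a Gaussian map, and its capacity is the supremum of
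the coherent information over Gaussian inputs \cite{WPG}. This function is
concave and displacement invariant, and random displacements turn any Gaussian
state into any sufficiently hot thermal state. The supremum is therefore the
limit taken above.

If $\kappa_E<\eta<1/2$, the condition $\eta_{\mathrm{EA}}\ge1/2$ reads
$N\ge N_*=(1-2\eta)/(\eta-\kappa_E)$. A smaller budget can be spent on a
fraction of the uses, which gives
\begin{equation}
Q(N)\ge\frac{N}{N_*}Q_J(N_*)>0,\qquad 0<N\le N_* .
\label{burst}
\end{equation}

\section{Characterization of the Ultimate Transduction Capacity}

A channel that is dominated by a multiple of an entanglement-breaking map has a
bounded two-way capacity. This is the idea behind the max-relative entropy bound
of Christandl and M\"uller-Hermes \cite{CMH} and its bipartite version
\cite{DBW}. It cannot be applied directly to a lossless $\mathcal T$, since
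$Q_J$ is then unbounded in $N$. We show that such a domination does hold once
the probe is damped in the photon-number basis, and then compute the cost of
undoing the damping.

\subsection{Comparison with a classical link}

For completely positive maps we write $\mathcal A\preceq\mathcal B$ if
$\mathcal B-\mathcal A$ is completely positive. This order is preserved by
composition and by tensor products. We call real numbers $a,c,v\ge0$
\emph{admissible} if
\begin{equation}
\chi\equiv a^2+c^2+\frac{(a-vc)^2}{N_0}\le1 .
\label{adm}
\end{equation}
Fix such numbers, and put $\mu=1+\eta v^2$ and $K=UL_{a,c}$. We will use the
standard formulas
\begin{gather}
(b|D(\alpha)|p)=e^{-|\alpha|^2/2+b^*p+\alpha b^*-\alpha^*p},\label{f1}\\
(b|D(\alpha)(1-\eta)^{\hat n}D(\alpha)^\dagger|p)
=e^{b^*p-\eta(b^*-\alpha^*)(p-\alpha)},\label{f2}\\
\int\frac{d^2z}{\pi}\,e^{-Z|z|^2+Xz+Yz^*}=\frac{e^{XY/Z}}{Z}\quad(Z>0).
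\label{f3}
\end{gather}
Operator integrals are meant weakly, and $L^2(\mathbb C)$ carries the measure
$d^2z/\pi$.

The first step is an identity for the damped beam splitter,
\begin{equation}
U\,t^{\hat n_{P'}}=\int\frac{d^2\beta}{\pi}\,
|t\beta\rangle_F\langle\beta|_S\otimes D(r\beta),
\label{key}
\end{equation}
where $D(r\beta)$ maps $P'$ to $B$. The right side is bounded, because
$\int\frac{d^2\beta}{\pi}|\beta\rangle\langle\beta|=I$ and
$\int\frac{d^2\beta}{\pi}|t\beta\rangle\langle t\beta|=t^{-2}I$. By
Eqs.~(\ref{f1}) and (\ref{f3}) and $r^2+t^2=1$, its matrix element between
$(b|_B(f|_F$ and $|s)_S|p)_{P'}$ is
\begin{align}
&e^{b^*p}\int\frac{d^2\beta}{\pi}\,
e^{-|\beta|^2+\beta(rb^*+tf^*)+\beta^*(s-rp)}\notag\\
&\qquad=\exp\left[b^*(rs+t^2p)+f^*(ts-rtp)\right].
\end{align}
Since $t^{\hat n}|p)=|tp)$, the left side has the same matrix element. This
proves Eq.~(\ref{key}).

The second step writes $L_{a,c}$ in terms of displaced copies of $t^{\hat n}$.
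Let $\mathcal H$ be the Hilbert space of one mode. For
$h\in L^2(\mathbb C)\otimes\mathcal H$ define the contraction
\begin{equation}
Jh=\int\frac{d^2\gamma}{\pi}\,
\bigl[D(v\gamma)\,t^{\hat n}h(\gamma)\bigr]_{P'}\otimes|\gamma\rangle_{E'} .
\end{equation}
It satisfies
\begin{equation}
JJ^\dagger=\int\frac{d^2\gamma}{\pi}\,
D(v\gamma)(1-\eta)^{\hat n}D(v\gamma)^\dagger\otimes
|\gamma\rangle\langle\gamma| .
\end{equation}
Equations (\ref{f2}) and (\ref{f3}) then give
\begin{equation}
\mu JJ^\dagger|p)|z)=\bigl|(1-\eta)p+\eta v\tilde z\bigr)\,|\tilde z),
\quad \tilde z=\frac{z+\eta vp}{\mu}.
\end{equation}
Set $u=(a-vc)/N_0$, $a'=a+u$ and $c'=c-vu$. From $(1-\eta)u=\eta(a-vc)$ we find
$c'+\eta va'=\mu c$ and $(1-\eta)a'+\eta vc=a$. Hence
\begin{equation}
\mu JJ^\dagger|a'p)|c'p)=|ap)|cp).
\label{inverse}
\end{equation}
Define $M$ on the span of the coherent states by
$M|p)=\sqrt\mu\,J^\dagger|a'p)|c'p)$. By Eq.~(\ref{inverse}), the inner product
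of $M|p')$ and $M|p)$ is
\begin{equation}
e^{(aa'+cc')p'^*p}=e^{\chi p'^*p}=(p'|\chi^{\hat n}|p).
\end{equation}
Since $\chi\le1$, $M$ extends to a contraction from $\mathcal H$ to
$L^2(\mathbb C)\otimes\mathcal H$. Moreover, Eq.~(\ref{inverse}) says that
\begin{equation}
L_{a,c}=\sqrt\mu\,JM .
\label{factor}
\end{equation}
We write $M_\gamma\psi=(M\psi)(\gamma)$. Physically, $M$ is a
trace-nonincreasing measurement of the probe with outcome $\gamma$.

The third step combines Eqs.~(\ref{key}) and (\ref{factor}) through
$UD_{P'}(v\gamma)=D_B(tv\gamma)D_F(-rv\gamma)U$. We obtain
\begin{equation}
K=\sqrt\mu\int\frac{d^2\beta\,d^2\gamma}{\pi^2}\,
|\phi_{\beta\gamma}\rangle_{FE'}\otimes A_{\beta\gamma},
\end{equation}
with
\begin{align}
|\phi_{\beta\gamma}\rangle&=D(-rv\gamma)|t\beta\rangle_F\otimes
|\gamma\rangle_{E'},\notag\\
A_{\beta\gamma}&=\langle\beta|_S\otimes D(tv\gamma)D(r\beta)M_\gamma .
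\end{align}
Let $\Lambda$ be the map with Kraus operators $A_{\beta\gamma}$. In $\Lambda$
the sender heterodynes $S$ and announces $\beta$, while the receiver applies $M$
and displaces the probe. It is therefore a trace-nonincreasing LOCC map.

Integrating first over $\beta$ and then over $\gamma$ shows that
\begin{equation}
\int\frac{d^2\beta\,d^2\gamma}{\pi^2}\,
|\phi_{\beta\gamma}\rangle\langle\phi_{\beta\gamma}|=\frac{I}{t^2}.
\end{equation}
Thus the operator
$W:h\mapsto\int\frac{d^2\beta\,d^2\gamma}{\pi^2}h(\beta,\gamma)
|\phi_{\beta\gamma}\rangle$ on $L^2(\mathbb C^2)$ has norm $1/t$. Take any vector
$\psi$ of $SP$ and a reference system, and any vector $y$ of $B$ and the same
reference. With $h(\beta,\gamma)=\langle y|A_{\beta\gamma}|\psi\rangle$,
\begin{align}
&\langle y|\Tr_{FE'}\bigl[K|\psi\rangle\langle\psi|K^\dagger\bigr]|y\rangle
=\mu\|Wh\|^2\notag\\
&\qquad\le\frac{\mu}{t^2}\|h\|^2
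=\frac{\mu}{t^2}\langle y|\Lambda(|\psi\rangle\langle\psi|)|y\rangle .
\end{align}
We have proved that, for all admissible $a,c,v$,
\begin{equation}
\Tr_{FE'}[K(\cdot)K^\dagger]\preceq C\Lambda,\quad
C=\frac{\mu}{t^2}=\frac{N_0+1+v^2}{N_0}.
\label{dom}
\end{equation}

\subsection{Upper bound for adaptive protocols}

We now return from $K$ to the physical isometry $V$. Assume $a>0$, and also
$c>0$ if $\theta<1$. On vectors with bounded probe photon number, the definition
of $L_{a,c}$ gives
\begin{equation}
V=w^{\hat n_{E'}/2}\,K\,x^{-\hat n_P/2},\quad
x=\frac{a^2}{\theta},\quad w=\frac{(1-\theta)x}{c^2}.
\label{tilt}
\end{equation}
For $\theta=1$ we set $w=0$, so that $w^{\hat n_{E'}/2}$ is the vacuum
projector. Define
\begin{align}
\lambda&=-\log_2x+(1-\theta)\log_2w\notag\\
&=\theta\log_2\frac{\theta}{a^2}+(1-\theta)\log_2\frac{1-\theta}{c^2},
\end{align}
where the last term is absent for $\theta=1$. The log-sum inequality and
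$a^2+c^2\le1$ imply $\lambda\ge0$.

Consider any $n$-use LOCC-assisted protocol. Suppose that its final state
$\varrho$ on $\mathbb C^d\otimes\mathbb C^d$ has fidelity $1-\epsilon$ with a
maximally entangled state. Equation~(\ref{budget}) constrains only mean values.
We therefore run $m$ independent copies of the whole protocol in parallel, so
that total photon numbers concentrate; see Refs.~\cite{PirEC,Falco} for related
uses of total photon number.

Fix $\delta>0$. In round $j$, let $\Pi_j^P$ project the total photon number of
the $m$ probes onto the values within $m\delta$ of $mN_j$. Let $\Pi_j^{E'}$ do
the same for the $m$ modes $E'$ around $m(1-\theta)N_j$. Replace
$\mathcal T^{\otimes m}$ in that round by
\begin{equation}
\widetilde{\mathcal T}_j=\Tr_{FE'}[\widetilde V_j(\cdot)\widetilde V_j^\dagger],
\qquad\widetilde V_j=\Pi_j^{E'}V^{\otimes m}\Pi_j^P ,
\end{equation}
and call the resulting subnormalized final state $\widetilde\varrho_m$.

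Let $\psi_j$ purify the state that enters round $j$ of the unmodified $m$-copy
protocol. Then
\begin{align}
\|(V^{\otimes m}-\widetilde V_j)\psi_j\|
&\le\|(I-\Pi_j^P)\psi_j\|\notag\\
&\quad+\|(I-\Pi_j^{E'})V^{\otimes m}\psi_j\| .
\end{align}
Both terms vanish as $m\to\infty$ by the weak law of large numbers. All later
operations contract the trace norm. Replacing the $n$ rounds one at a time,
starting from the last, gives
\begin{equation}
\lim_{m\to\infty}\|\widetilde\varrho_m-\varrho^{\otimes m}\|_1=0 .
\label{close}
\end{equation}

On the other hand, the two windows ensure that
\begin{equation}
\|\Pi_j^{E'}w^{\hat n_{E'}}\|\;\|\Pi_j^Px^{-\hat n_P}\|
\le2^{m[\lambda N_j+O(\delta)]},
\end{equation}
where the number operators are now totals and $O(\delta)$ does not depend on $m$
or $j$. Divided by its norm, $x^{-\hat n_P/2}\Pi_j^P$ is the Kraus operator of a
local filter $\mathcal F_j$ of the receiver. Equations (\ref{tilt}) and
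(\ref{dom}) therefore yield
\begin{equation}
\widetilde{\mathcal T}_j\preceq
2^{m[\log_2C+\lambda N_j+O(\delta)]}\,\Lambda^{\otimes m}\circ\mathcal F_j .
\end{equation}
The maps $\Lambda^{\otimes m}\circ\mathcal F_j$ preserve separability, and so do
all other steps of the protocol. Composing the rounds, we get
\begin{equation}
\widetilde\varrho_m\le2^{m[\Gamma+nO(\delta)]}\sigma_m,\quad
\Gamma=\sum_{j=1}^n(\log_2C+\lambda N_j),
\label{sep}
\end{equation}
where $\sigma_m$ is separable and $\Tr\sigma_m\le1$.

Twirling turns $\varrho$ into an isotropic state with coherent information at
least $(1-2\epsilon)\log_2d-1$. By the hashing inequality \cite{DW}, for any
positive rate $R$ below this value, LOCC converts $\varrho^{\otimes m}$ into a
maximally entangled state of rank at least $2^{mR}$ with fidelity tending to
one. The same operation applied to $\sigma_m$ gives fidelity at most $2^{-mR}$,
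since its output is separable. Equations (\ref{close}) and (\ref{sep}) thus
require
\begin{equation}
1-o(1)\le2^{m[\Gamma+nO(\delta)-R]} .
\end{equation}
Letting $m\to\infty$ and then $\delta\to0$ gives $R\le\Gamma$. As $\Gamma\ge0$,
in all cases
\begin{equation}
(1-2\epsilon)\log_2d-1\le\sum_{j=1}^n(\log_2C+\lambda N_j).
\label{finite}
\end{equation}
The proof is unchanged if the device parameters and $a,c,v$ depend on $j$. For
identical uses, we divide by $n$ and let $n\to\infty$ with $\epsilon\to0$. This
gives the general converse
\begin{align}
Q(N)\le Q_2(N)&\le\log_2\frac{N_0+1+v^2}{N_0}
+\theta N\log_2\frac{\theta}{a^2}\notag\\
&\quad+(1-\theta)N\log_2\frac{1-\theta}{c^2}
\label{converse}
\end{align}
for all admissible $a,c,v$.

\subsection{Quantum capacity versus probe energy}
\label{sec:lossless}

Let $\kappa_E=0$, which is the setting in which Ref.~\cite{Hou} classifies its
channels. Then $\theta=1$, $k=0$ and $\nu=N$. For $N\ge N_0$ choose
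\begin{equation}
a^2=\frac{N}{N+1},\qquad v^2=N-N_0,\qquad c=\frac{av}{N}.
\label{choice1}
\end{equation}
Here $a-vc=aN_0/N$, so $\chi=a^2(1+1/N)=1$. The right side of
Eq.~(\ref{converse}) becomes $\log_2[(N+1)/N_0]+N\log_2(1+1/N)$. By
Eq.~(\ref{QJ2}) this is the achievable rate $Q_J$.

For $N\le N_0$ choose
\begin{equation}
a^2=1-\eta,\qquad c=v=0 .
\label{choice2}
\end{equation}
Again $\chi=1$, and the bound is $-(N+1)\log_2(1-\eta)$. At $N=0$ it is attained
with a vacuum probe and two-way communication \cite{RCI,PLOB}. At $N=N_0$ it
equals $Q_J(N_0)$. Time sharing attains it in between. We conclude that
\begin{equation}
Q_2(N)=
\begin{cases}
(N+1)\log_2\dfrac{1}{1-\eta}, & N\le N_0,\\[10pt]
\log_2\dfrac{\eta}{1-\eta}+g(N), & N\ge N_0,
\end{cases}
\label{mainQ2}
\end{equation}
and that, without any classical communication,
\begin{equation}
Q(N)=\log_2\frac{\eta}{1-\eta}+g(N),\qquad N\ge N_0 .
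\label{mainQ}
\end{equation}

Equations (\ref{mainQ2}) and (\ref{mainQ}) are our main result. The condition
$N\ge N_0$ is $G\ge1/\eta$. In this range two-mode squeezed vacuum is an optimal
probe: no GKP, Fock or other state of the same energy gives a higher rate, and
neither does classical feedback. For $N<N_0$ we do not determine $Q$ exactly.
Concavity gives $Q(N)\ge(N/N_0)Q(N_0)$, and hence
\begin{equation}
0\le Q_2(N)-Q(N)\le\Bigl(1-\frac{N}{N_0}\Bigr)\log_2\frac1{1-\eta}.
\end{equation}
For $\eta=0.1$ this uncertainty is below $0.16$ qubits per use.

A hard energy limit gives a stronger statement. Suppose that the $n$ uses are
simultaneous and that the probes contain at most $nN$ photons in total. Then
$x^{-\hat n_P}\le x^{-nN}$ on their support, and Eqs.~(\ref{tilt}) and
(\ref{dom}) give $\varrho\le2^{nQ_2(N)}\sigma$ with $\sigma$ separable and
$\Tr\sigma\le1$. Therefore
\begin{equation}
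1-\epsilon\le\frac{2^{nQ_2(N)}}{d},
\end{equation}
so the fidelity decays exponentially at any rate above $Q_2(N)$.

We can now compare with the single-output designs. The PL channel has capacity
$\log_2(G/N_0)$ for $G\ge N_0$. The RDP channel, $G'=1/\eta$, is reported in
Ref.~\cite{Hou} as the best setting at fixed $G$. It adds
$\xi=N_0(\sqrt G-\sqrt{G-1})^2$ noise photons, and
$Q_{\mathrm{LB}}=\max\{0,-\log_2(e\xi)\}$. For $\xi\le(\sqrt7-1)/12$ this is its
exact capacity \cite{Pir26}, so better codes for that channel cannot close the
gap. As $G\to\infty$, $\xi\simeq N_0/4G$, and
\begin{equation}
Q-Q_{\mathrm{PL}}\to\log_2e,\qquad
Q-Q_{\mathrm{RDP}}\to\log_2\frac{e^2}{4}.
\end{equation}
These gains are $1.44$ and $0.89$ qubits per use. At equal rate they save $4.3$
and $2.7$ dB of squeezer gain. Table~\ref{tab} evaluates the formulas at the
efficiency used in Ref.~\cite{Hou}.

\begin{table}[t]
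\caption{Rates in qubits per use for $\eta=0.1$ and $\kappa_E=0$. The last
column is the optimum over all schemes with $N=G-1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$G$ & PL \cite{Shi} & RDP, $Q_{\mathrm{LB}}$ \cite{Hou} & $Q=Q_2$\\
\hline
10 dB & 0.15 & 0.63 & 1.52\\
20 dB & 3.47 & 4.02 & 4.91\\
30 dB & 6.80 & 7.35 & 8.24
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Quantum capacity with intrinsic loss}

Now let $\kappa_E>0$ and $N>0$. For $0<q\le1$ choose
\begin{equation}
a^2=\frac{\nu}{\nu+1},\qquad c^2=\frac{q}{\nu+1},\qquad v^2=q\nu .
\end{equation}
Then $a-vc=(1-q)a$, and Eq.~(\ref{adm}) holds whenever $(1-q)\nu\le N_0$. Note
that $a^2=\theta N/(N+1)$ and $c^2=q(k+1)/(N+1)$. Inserting these values in
Eq.~(\ref{converse}) and comparing with Eq.~(\ref{QJ2}) gives
\begin{equation}
Q_2\le Q_J+\log_2\frac{N_0+1+q\nu}{\nu+1}-k\log_2q .
\end{equation}
We may always take $q=1$, and we may take $q=1-N_0/\nu$ if $\nu>N_0$. With
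Eq.~(\ref{etaEA}), it follows that
\begin{gather}
Q_J\le Q\le Q_2\le Q_J+\Delta,\notag\\
\Delta=\min\Bigl\{\log_2\frac1{\eta_{\mathrm{EA}}},\;
k\log_2\frac{\nu}{\nu-N_0}\Bigr\},
\label{gap}
\end{gather}
where the second entry is omitted if $\nu\le N_0$. The gap $\Delta$ is at most
one qubit whenever the PL design has positive capacity, and it vanishes as
$\eta_{\mathrm{EA}}\to1$. At fixed $N>N_0$ it vanishes linearly in $\kappa_E$.
For $\eta=0.1$ and $G=20$ dB, Eq.~(\ref{gap}) gives $4.39\le Q\le4.41$ at
$\kappa_E=10^{-3}$, and $2.81\le Q\le3.07$ at $\kappa_E=10^{-2}$.

An elementary bound is useful when $k$ is large. Equation~(\ref{io}) can be read
as a PL channel of efficiency $\eta/(\eta+\kappa_E)$, followed by a beam
splitter with the probe on the receiver's side. For every probe, therefore,
\begin{equation}
Q(N)\le\max\{0,\log_2(\eta/\kappa_E)\}.
\label{ceiling}
\end{equation}
This is the infinite-squeezing rate of the scheme in Ref.~\cite{Shi}. Together
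with Eqs.~(\ref{QJ}) and (\ref{burst}), it shows that for any $N>0$ the capacity
$Q(N)$ is positive if and only if $\eta>\kappa_E$. As an example, take the
cavity of Ref.~\cite{Hou} with $\zeta_m=0.999$, $\zeta_a=0.8$ and cooperativity
$0.2$. On resonance $\eta=0.444$ and $\kappa_E\approx0.114$. At $G=20$ dB,
Eqs.~(\ref{QJ}) and (\ref{ceiling}) give $1.93\le Q\le1.97$.

\section{Optimal Transduction Rate under the Non-Resonant Condition}
\label{sec:band}

Finally, we distribute the probe photons over frequency for a cavity with
$\zeta_m=\zeta_a=1$. We use the standard model of independent frequency modes,
with $d\omega/2\pi$ modes per unit time \cite{WLJ,Shi}. The budget is the photon
flux $\Phi=\int N(\omega)\,d\omega/2\pi$. Let $\mathcal R$ and $\mathcal R_2$ be
the best qubit rates per unit time without and with classical communication.

Fix any $G>1$ and apply Eq.~(\ref{finite}) with mode-dependent parameters. Where
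$G\eta(\omega)\ge1$, we use Eq.~(\ref{choice1}) with $N$ replaced by $G-1$.
Elsewhere we use Eq.~(\ref{choice2}). In both cases
$\lambda\le\log_2[G/(G-1)]$, so
\begin{equation}
\mathcal R_2\le\int\frac{d\omega}{2\pi}
\log_2\frac{\max\{1,G\eta(\omega)\}}{1-\eta(\omega)}
+\Phi\log_2\frac{G}{G-1}.
\label{band}
\end{equation}
Isolated frequencies with $\eta=1$ give only integrable singularities. Now
choose $G$ such that
\begin{equation}
\Phi=(G-1)\int_{G\eta(\omega)\ge1}\frac{d\omega}{2\pi}.
\label{flux}
\end{equation}
This is possible for every $\Phi>0$, since the right side grows continuously
from zero to infinity. Use two-mode squeezing of gain $G$ inside the band
$G\eta(\omega)\ge1$ and vacuum outside it. By Eq.~(\ref{mainQ2}), this attains
Eq.~(\ref{band}) with equality. A flat squeezing spectrum with sharp band edges
is thus optimal, even among probes entangled across frequencies.

No classical communication is needed inside the band. Hence
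\begin{equation}
0\le\mathcal R_2-\mathcal R\le
\int_{G\eta(\omega)<1}\frac{d\omega}{2\pi}\log_2\frac{1}{1-\eta(\omega)}.
\label{tail}
\end{equation}
At large detuning, Eq.~(\ref{spectrum}) gives
$\eta=\Omega^4\omega^{-4}[1+O(\omega^{-2})]$ with
$\Omega^4=g_{\mathrm{eo}}^2\kappa_m\kappa_a$. For large $G$ the band is
therefore $|\omega|\le\omega_c\simeq\Omega G^{1/4}$, and the right side of
Eq.~(\ref{tail}) vanishes as $G^{-3/4}$. To leading order, the integral in
Eq.~(\ref{band}) is
\begin{equation}
\frac1\pi\int_0^{\omega_c}4\log_2\frac{\omega_c}{\omega}\,d\omega
=\frac{4\omega_c}{\pi}\log_2e ,
\end{equation}
and the second term is $(\omega_c/\pi)\log_2e$. Equation~(\ref{flux}) becomes
$\Phi\simeq\omega_c^5/(\pi\Omega^4)$. We arrive at
\begin{equation}
\mathcal R\simeq\mathcal R_2\simeq\frac{5\log_2e}{\pi}
\bigl(\pi g_{\mathrm{eo}}^2\kappa_m\kappa_a\Phi\bigr)^{1/5},
\quad\Phi\to\infty .
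\end{equation}
The broadband PL scheme of Refs.~\cite{Shi,Hou}, with the same gain on the same
band, obtains only the first of the two contributions. It thus reaches $4/5$ of
the optimal rate in this limit. No choice of probe improves the exponent $1/5$.

\section{Conclusion}

We have bounded the capacity of a cavity EO transducer over all probes of a
given mean energy and all adaptive protocols. The proof rests on one operator
inequality, which compares the damped transducer with a heterodyne measurement
followed by a displacement. Without intrinsic loss, the bound gives the two-way
capacity at every probe energy, the quantum capacity for $G\ge1/\eta$, and the
optimal broadband two-way rate. Intra-band two-mode squeezing suffices to attain
these limits, and the shortfall of the earlier designs comes from discarding the
ancilla.

Two cases are settled here only up to the stated gaps. They are the capacity
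without classical communication for $G<1/\eta$, and the capacities with
intrinsic loss. The optimal rates also rely on high-energy signals and on
collective decoding of the converted mode and the ancilla. Explicit codes and
receivers that approach them remain to be constructed.

\end{document}
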